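# A short proof of Krattenthaler's identities for characters of nearly rectangular shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler proved three theorems on restrictions and products of classical group characters indexed by a rectangle with one shortened row or column. We prove all three from Weyl's character formula and the Pieri and branching rules for Schur functions. A degree count shows that at most two of the determinants in Weyl's numerator can affect the required coefficients. The proof includes the spin characters and the odd orthogonal identities with multiplicities.

## 1. Introduction

### 1.1. Conventions

Fix $n\ge1$. Unless stated otherwise, vectors have $n$ entries and partitions are padded with zeros. We write $\alpha\subseteq\beta$ for entrywise inequality, and
$$d\ominus\kappa=(d-\kappa_n,\dots,d-\kappa_1).$$
The nearly rectangular shapes are $d\ominus(p)=(d^{n-1},d-p)$ and $d\ominus(1^p)=(d^{n-p},(d-1)^p)$.

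Row $i$ of a skew shape $\beta/\alpha$ has cells in columns $\alpha_i+1,\dots,\beta_i$. Column numbers may be negative or half-integral. A horizontal (vertical) strip has at most one cell in each column (row), and all strips lie in rows $1,\dots,n$. The numbers of rows and columns of odd length are denoted by $\operatorname{oddrows}$ and $\operatorname{oddcols}$.

The irreducible characters of types $B,C,D$, in the variables $x_1,\dots,x_n$, are written $so_{2n+1}(\lambda)$, $sp_{2n}(\lambda)$, $so_{2n}(\lambda)$, or uniformly $\chi_\lambda$. A *highest weight* satisfies $\lambda_1\ge\dots\ge\lambda_n\ge0$ in types $B,C$, and $\lambda_1\ge\dots\ge\lambda_{n-1}\ge|\lambda_n|$ in type $D$. Its entries are all integers or, in types $B,D$, possibly all in $\mathbb Z+\frac12$.

Throughout, $c,d,p$ are nonnegative integers, except that $c,d$ may be half-integers in types $B,D$. Every label of a character is assumed to be a partition or highest weight, as appropriate.

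### 1.2. The three theorems

Our label (K$j$) denotes equation (3.$j$) of Krattenthaler [K].

Let $h_k(z)$ be the complete symmetric functions in an infinite alphabet $z$. The universal characters are
$$gl(\nu)=\det\big(h_{\nu_i-i+j}(z)\big),\qquad o(\nu)=\det\big(h_{\nu_i-i+j}(z)-h_{\nu_i-i-j}(z)\big),$$
$$sp(\nu)=\tfrac12\det\big(h_{\nu_i-i+j}(z)+h_{\nu_i-i-j+2}(z)\big).$$
In Theorem 1, a subscript $N$ means that $z$ is specialized to $x_1^{\pm1},\dots,x_{\lfloor N/2\rfloor}^{\pm1}$, together with $1$ if $N$ is odd.

**Theorem 1.** *For $r\ge1$,*
$$gl(c^{r-1},c-p)=\sum_{\substack{\nu\subseteq(c^r)\\ \operatorname{oddcols}((c^r)/\nu)=p}}sp(\nu)\qquad(p\le c),\tag{K1}$$
$$gl(c^{r-p},(c-1)^p)=\sum_{\substack{\nu\subseteq(c^r)\\ \operatorname{oddrows}((c^r)/\nu)=p}}o(\nu)\qquad(p\le r).\tag{K2}$$
*Moreover,*
$$gl_N(c^{r-1},c-p)=\sum_{\substack{\nu\subseteq(c^{N-r+1})\\ \operatorname{oddcols}((c^{N-r+1})/\nu)=c-p}}sp_N(\nu)\qquad(\lceil N/2\rceil<r\le N),\tag{K3}$$
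$$gl_{2n+1}(c^r)=\sum_{\nu\subseteq(c^{\min(r,\,2n+1-r)})}sp_{2n}(\nu)\qquad(0\le r\le 2n+1).\tag{K4}$$

The other case of [K, (3.3)] and the identity [K, (3.5)] are just (K1) and (K2) with the subscript $N$ attached.

**Theorem 2.** *Put $X=x_1\cdots x_n$. With sums over partitions $\nu\subseteq((2d)^n)$,*
$$X^d\,sp_{2n}(d\ominus(1^p))=\sum_{\operatorname{oddrows}(\nu)=p}s_\nu(x)\qquad(p\le n),\tag{K6}$$
$$X^d\,so_{2n}(d\ominus(p))=\sum_{\operatorname{oddcols}(((2d)^n)/\nu)=p}s_\nu(x)\qquad(p\le 2d),\tag{K7}$$
$$X^d\,so_{2n+1}(d\ominus(1^p))=\sum V(\nu)\,s_\nu(x)\qquad(p\le n),\tag{K8}$$
$$X^d\,so_{2n+1}(d\ominus(p))=\sum H(\nu)\,s_\nu(x)\qquad(p\le d).\tag{K10}$$
*Here $V(\nu)$ counts the vertical strips of size $p$ removable from $\nu$ that avoid column $2d$. The number $H(\nu)$ counts the horizontal strips of size $p$ removable from $\nu$ whose $i$-th cell from the left lies before column $2d-2p+2i$, for every $i$.*

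**Theorem 3.** *Let $\nu$ run over highest weights with entries in $c+d+\mathbb Z$. For $p\le n$,*
$$sp_{2n}(c^n)\,sp_{2n}((d+1)^p,d^{n-p})=\sum_{\substack{((d-c)^n)\subseteq\nu\subseteq((c+d+1)^n)\\ \operatorname{oddrows}(\nu/((d-c)^n))=p}}sp_{2n}(\nu)\qquad(c\le d),\tag{K13}$$
$$sp_{2n}(c^n)\,sp_{2n}(d\ominus(1^p))=\sum_{\substack{((c-d)^n)\subseteq\nu\subseteq((c+d)^n)\\ \operatorname{oddrows}(\nu/((c-d)^n))=p}}sp_{2n}(\nu)\qquad(c\ge d).\tag{K14}$$
*For $p\le2d$,*
$$so_{2n}(c^n)\,so_{2n}(d\ominus(p))=\sum_{\substack{(|c-d|^{n-1},c-d)\subseteq\nu\subseteq((c+d)^n)\\ \operatorname{oddcols}(((c+d)^n)/\nu)=p}}so_{2n}(\nu),\tag{K15}$$
$$so_{2n}(c^{n-1},-c)\,so_{2n}(d\ominus(p))=\sum_{\substack{(|c-d|^{n-1},c-d)\subseteq\nu\subseteq((c+d)^n)\\ \operatorname{evencols}(((c+d)^n)/\nu)=p}}so_{2n}(\nu_1,\dots,\nu_{n-1},-\nu_n),\tag{K16}$$
*where even columns, including empty ones, are counted among the $2d$ columns $c-d+1,\dots,c+d$. Finally, for $p\le n$ and $p\le d$ respectively,*
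$$so_{2n+1}(c^n)\,so_{2n+1}(d\ominus(1^p))=\sum_{(|c-d|^{n-p},\,\max(c-d,d-c-1)^p)\subseteq\nu\subseteq((c+d)^n)}V'(\nu)\,so_{2n+1}(\nu),\tag{K17}$$
$$so_{2n+1}(c^n)\,so_{2n+1}(d\ominus(p))=\sum_{(|c-d|^{n-1},\,\max(c-d,d-c-p))\subseteq\nu\subseteq((c+d)^n)}H'(\nu)\,so_{2n+1}(\nu).\tag{K19}$$

*If $m$ entries of $\nu$ equal $d-c-1$, then $V'(\nu)$ counts the vertical strips of size $p-m$ addable to $\nu$ that avoid columns $d-c$, $c-d+1$ and $c+d+1$.*

*The number $H'(\nu)$ counts the horizontal strips $\sigma$ addable to $\nu$ that avoid row $n$ and column $c+d+1$ and satisfy*
$$\begin{gathered}\big||\sigma|-c+d-p\big|\le\nu_n,\qquad \nu_n+p-\nu_{n-1}\le|\sigma|\le p,\\ 2\sigma_1+\dots+2\sigma_{i-1}+\sigma_i+\nu_i\ge c-d+2p\quad(1\le i<n).\end{gathered}\tag{K20}$$
*Here $\sigma_i$ is the number of cells in row $i$, and $\nu_0=c+d$.*

### 1.3. Earlier proofs

Rectangular cases are due to Macdonald [M, I.5, Ex. 16], Proctor [P1, P2], Stembridge [S1] and Okada [O1], among others. Identity (K1) is implicit in [P1], and (K6) is implicit in Goulden [G].

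Krattenthaler [K] proves the three theorems by three different methods.

- Theorem 1 uses Littlewood's branching rules and an analysis of Littlewood–Richardson fillings.
- Theorem 2 uses the tableaux of De Concini–Procesi and Lakshmibai–Musili–Seshadri, with four two-step bijections of Robinson–Schensted–Knuth type.
- Theorem 3 uses Littelmann's tensor product rule, a bijection to modified Littlewood–Richardson fillings, and a case analysis of these fillings.

Okada [O2] later gave algebraic proofs and variants of identities from [K], using the Ishikawa–Wakayama minor summation formula for Pfaffians. Huh, Kim, Krattenthaler and Okada [HKKO] prove identities equivalent to (K7) by minor summation, evaluations of sub-Pfaffians, and reductions of Pfaffians to determinants.

### 1.4. What is new

Theorems 1–3 are Krattenthaler's, and the contribution here is the proof. We derive Theorems 2 and 3 together from one formula, Theorem A below, whose proof is the same in all three types. That formula also allows a row and a column to be shortened at once. We need no symplectic or orthogonal tableaux, insertion algorithms, Littlewood–Richardson rules, modification rules or Pfaffians.

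Several ingredients are classical. Reading a tensor product multiplicity from Weyl's numerator is Brauer's method [B]. The link between that numerator and bounded sums of Schur functions appears in [M, I.5, Ex. 16]. For the link between tensor products and restrictions to Levi subgroups, see [S2]. The two terms that we retain correspond to the first two terms of the parabolic Bernstein–Gelfand–Gelfand resolution [L], which we do not use. The involution in §5.2 is a form of the reflection principle for ballot sequences. Section 6 is the classical derivation of Littlewood's branching rules, followed by complementation in a rectangle.

## 2. Standard tools

### 2.1. Schur functions

The facts quoted here are in [M, I.3 and I.5]. Put $y_i=x_i^{-1}$ and $Y=y_1\cdots y_n$. Symmetric functions without a displayed argument are in $y_1,\dots,y_n$. Let
$$\delta=(n-1,\dots,0),\qquad \Delta_\alpha=\det(y_i^{\alpha_j}),\qquad s_\kappa=\Delta_{\kappa+\delta}/\Delta_\delta.$$
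Reversing the order of the columns gives, with $\eta=(-1)^{n(n-1)/2}$,
$$Y^m\Delta_\alpha(x)=\eta\,\Delta_{m\ominus\alpha}(y),\qquad Y^ms_\nu(x)=s_{m\ominus\nu}(y).\tag{1}$$

The coefficient of $s_\kappa$ in a symmetric power series $F$ is
$$[s_\kappa]F=[y^{\kappa+\delta}]\,\Delta_\delta F.$$
Multiplication by a power series cannot lower exponents. This gives the following truncation principle.

> **(T)** If some entry of $\alpha$ exceeds $\kappa_1+n-1$, then $[y^{\kappa+\delta}]\Delta_\alpha F=0$ for every power series $F$. In particular, $[s_\kappa]s_\pi F=0$ for symmetric $F$ if $\pi_1>\kappa_1$.

*Pieri's rule* says that $h_ps_\tau$ (respectively $e_ps_\tau$) is the sum of the $s_\kappa$ for which $\kappa/\tau$ is a horizontal (respectively vertical) strip of size $p$. The *branching rule* says that $s_\pi(y,t)=\sum_\kappa t^{|\pi|-|\kappa|}s_\kappa(y)$, summed over $\pi_1\ge\kappa_1\ge\pi_2\ge\dots\ge\kappa_n\ge\pi_{n+1}$.

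Removing the last cell of each odd row, or of each odd column, of a partition $\kappa$ gives two further facts.

> **(R)** There is exactly one vertical strip $\kappa/\tau$ such that all rows of $\tau$ are even. It has size $\operatorname{oddrows}(\kappa)$, and $\tau_1=2\lfloor\kappa_1/2\rfloor$.
>
> **(C)** There is exactly one horizontal strip $\kappa/\tau$ such that all columns of $\tau$ are even. It has size $\operatorname{oddcols}(\kappa)$, and $\tau_1=\kappa_2$.

### 2.2. The Schur–Littlewood sums

Let $\mathcal T$ consist of all partitions in type $B$, those with even rows in type $C$, and those with even columns in type $D$. For $c\le\infty$ put
$$L_c=\sum_{\tau\in\mathcal T,\ \tau_1\le2c}s_\tau,\qquad L=L_\infty.$$
The classical identities [M, I.5, Ex. 4 and 5] are
$$L^D=\prod_{i<j}\frac1{1-y_iy_j},\qquad L^B=\frac{L^D}{\prod_i(1-y_i)},\qquad L^C=\frac{L^D}{\prod_i(1-y_i^2)}.\tag{2}$$

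We recall their proof. In the branching rule, each $\kappa$ arises from exactly one $\pi$ with even columns, obtained by lengthening the odd columns of $\kappa$. Hence, by (C) and Pieri's rule,
$$L^D(y,t)=\sum_\kappa t^{\operatorname{oddcols}(\kappa)}s_\kappa=L^D\sum_pt^ph_p.$$
Induction on $n$ gives the first formula. The others follow because (C) and (R) give $L^B=L^D\sum_p h_p=L^C\sum_p e_p$.

### 2.3. Weyl's formulas

Let $\gamma=1,2,0$ in types $B,C,D$ respectively, and put $\rho_j=n-j+\gamma/2$. The Weyl group $W$ consists of the signed permutations, with an even number of sign changes in type $D$. Weyl's character formula [FH, §24] is
$$\chi_\lambda=A_{\lambda+\rho}/A_\rho,\qquad A_\alpha=\sum_{w\in W}\det(w)\,x^{w\alpha}.$$
We also use the standard fact that the weights of $\chi_\lambda$ lie in $\lambda+\mathbb Z^n$ and in the convex hull of $W\lambda$.

Write $\lambda=d\ominus\mu$ and set $N_{d,\mu}=\eta\,Y^{d+\rho_1}A_{\lambda+\rho}$. Group the elements of $W$ by which entries of $\lambda+\rho$ change sign, and apply (1). This gives
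$$N_{d,\mu}=\sum_J(-1)^{|J|}\Delta_{\alpha(J)},\qquad 
\alpha(J)_j=\begin{cases}\mu_j+n-j,&j\notin J,\\ (2d+n-1)+(j+\gamma-1-\mu_j),&j\in J.\end{cases}\tag{3}$$
Here $J$ runs over all subsets of $\{1,\dots,n\}$ in types $B,C$, and over those of even size in type $D$. By (2), Weyl's denominator formula reads
$$N_{0,\varnothing}=\Delta_\delta/L.\tag{4}$$

## 3. The main formula

Let $\mu\subseteq((2d)^n)$ be a partition with $\mu_2\le1$ such that $\lambda=d\ominus\mu$ is a highest weight. Define the partition
$$\mu^*=\begin{cases}(2d+\gamma-\mu_1,\ \mu_2,\dots,\mu_n)&\text{in types }B,C,\\ (2d+1-\mu_2,\ 2d+1-\mu_1,\ \mu_3,\dots,\mu_n)&\text{in type }D,\end{cases}$$
and put
$$M_c(\kappa)=[s_\kappa]\,(s_\mu-s_{\mu^*})L_c.$$
In type $D$ with $n=1$, omit the term involving $\mu^*$.

**Theorem A.** *With sums over partitions $\kappa$,*
$$Y^d\chi_\lambda=\sum_{\kappa_1\le2d}M_\infty(\kappa)\,s_\kappa(y),\tag{5}$$
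$$\chi_{(c^n)}\,\chi_\lambda=\sum_{\kappa_1\le2d}M_c(\kappa)\,\chi_{(c+d)\ominus\kappa}.\tag{6}$$
*The second sum is restricted to those $\kappa$ for which $(c+d)\ominus\kappa$ is a highest weight.*

**Proof.** *Truncation.* Since $\mu_2\le1$, we have $j+\gamma-1-\mu_j>0$ for $j\ge2$ in types $B,C$, and for $j\ge3$ in type $D$. If $J$ contains such a $j$, then $\alpha(J)$ has an entry exceeding $2d+n-1$.

The remaining sets in (3) are $\varnothing$ and $\{1\}$ in types $B,C$, and $\varnothing$ and $\{1,2\}$ in type $D$. They contribute $\Delta_{\mu+\delta}-\Delta_{\mu^*+\delta}$, where in type $D$ the minus sign comes from exchanging the first two columns. So (T) gives, for every symmetric power series $F$,
$$[y^{\kappa+\delta}]\,N_{d,\mu}F=[s_\kappa]\,(s_\mu-s_{\mu^*})F\qquad\text{if }\kappa_1\le2d.\tag{7}$$

*Proof of (5).* All exponents in $\chi_\lambda$ lie in $\{-d,-d+1,\dots,d\}$. Thus $Y^d\chi_\lambda$ is a symmetric polynomial of degree at most $2d$ in each $y_i$, and it involves only $s_\kappa$ with $\kappa_1\le2d$. By (4),
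$$\Delta_\delta\,Y^d\chi_\lambda=N_{d,\mu}L.$$
Now apply (7) with $F=L$.

For $\mu=\varnothing$ we have $\mu_1^*>2d$, so (T) removes $s_{\mu^*}$. With $c$ in place of $d$, this case of (5) is
$$Y^c\chi_{(c^n)}=L_c.\tag{8}$$

*Proof of (6).* Write $\chi_{(c^n)}\chi_\lambda=\sum_\nu m_\nu\chi_\nu$ and multiply by $A_\rho$. With $\kappa=(c+d)\ominus\nu$, equations (1) and (8) give
$$m_\nu=[x^{\nu+\rho}]\,\chi_{(c^n)}A_{\lambda+\rho}=[y^{\kappa+\delta}]\,N_{d,\mu}L_c.$$
Since $N_{d,\mu}L_c$ is a polynomial, this vanishes unless $\kappa$ is a partition. If $\kappa_1\le2d$, it equals $M_c(\kappa)$ by (7).

It remains to show that $m_\nu=0$ if $\kappa_1>2d$, that is, if $\nu_n<c-d$. Exchange the roles of the two factors and use the $W$-invariance of $\chi_\lambda$:
$$m_\nu=[x^{\nu+\rho}]\,\chi_\lambda A_{(c^n)+\rho}=\sum_{w\in W}\det(w)\,[x^{w(\nu+\rho)-(c^n)-\rho}]\,\chi_\lambda.$$
Every $w(\nu+\rho)$ has an entry at most $\nu_n+\rho_n$. This is clear in types $B,C$. In type $D$, if $w$ changes the sign of the last entry $\nu_n$, it also changes the sign of another entry, which is at least $|\nu_n|$.

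All entries of $(c^n)+\rho$ are at least $c+\rho_n$. Each exponent vector in the last sum therefore has an entry at most $\nu_n-c<-d$, and so does not occur in $\chi_\lambda$. ∎

To apply the theorem, note that by (1), formula (5) can be written
$$X^d\chi_\lambda=\sum_{\kappa_1\le2d}M_\infty(\kappa)\,s_{2d\ominus\kappa}(x).\tag{9}$$
In types $B,C$ the character is unchanged by $x\leftrightarrow y$, so also
$$X^d\chi_\lambda=\sum_{\kappa_1\le2d}M_\infty(\kappa)\,s_\kappa(x).\tag{10}$$
In §§4 and 5 we evaluate $M_c(\kappa)$ by Pieri's rule, always assuming $\kappa_1\le2d$.

## 4. Theorems 2 and 3 in types C and D

**Type $C$, $\mu=(1^p)$.** Here $\mu^*_1>2d$, so $M_c(\kappa)=[s_\kappa]e_pL_c$ by (T). By (R), this is $1$ if
$$\operatorname{oddrows}(\kappa)=p\quad\text{and}\quad\kappa_1\le2c+1,$$
and is $0$ otherwise. Thus (10) is (K6), and (6) becomes
$$sp_{2n}(c^n)\,sp_{2n}(d\ominus(1^p))=\sum_{\substack{\kappa_1\le\min(2d,\,2c+1)\\ \operatorname{oddrows}(\kappa)=p}}sp_{2n}((c+d)\ominus\kappa).$$
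For $c\ge d$ this is (K14), because $\nu_i-(c-d)=2d-\kappa_{n+1-i}$. For $c\le d$, replace $(d,p)$ by $(d+1,n-p)$. The bound is then $\kappa_1\le2c+1$, and $\nu_i-(d-c)=2c+1-\kappa_{n+1-i}$. This gives (K13).

**Type $D$, $\mu=(p)$.** Again $\mu_1^*>2d$, so $M_c(\kappa)=[s_\kappa]h_pL_c$. By (C), this is $1$ if
$$\operatorname{oddcols}(\kappa)=p\quad\text{and}\quad\kappa_2\le2c,$$
and is $0$ otherwise. The shape $(m^n)/(m\ominus\kappa)$ is $\kappa$ rotated by $180^\circ$, so (9) is (K7).

For $\nu=(c+d)\ominus\kappa$, the bounds $\kappa_1\le2d$ and $\kappa_2\le2c$ say that $\nu_n\ge c-d$ and $\nu_{n-1}\ge d-c$. Together they say that $(|c-d|^{n-1},c-d)\subseteq\nu$. Thus (6) is (K15).

By Weyl's formula, the substitution $x_n\mapsto x_n^{-1}$ negates the last entry of the highest weight. Applying it to (K15), with $p$ replaced by $2d-p$, gives (K16), as in [K]. ∎

## 5. Theorems 2 and 3 in type B

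We allow $c=\infty$. We may assume $\kappa_1\le c+d$, since this is the highest weight condition in (6). Call a strip $\kappa/\tau$ *allowed* if $\tau_1\le2c$.

For finite $c$, put $\nu=(c+d)\ominus\kappa$ and $\pi=(c+d)\ominus\tau$. This rotation takes row $j$ to row $n+1-j$ and column $k$ to column $c+d+1-k$. It identifies allowed strips $\kappa/\tau$ with strips $\pi/\nu$ such that
$$\pi_1\le c+d,\qquad \pi_n\ge d-c.\tag{11}$$
The bound $\kappa_1\le2d$ becomes $\nu_n\ge c-d$.

### 5.1. A shortened column

**Lemma 1.** *For $\mu=(1^p)$, the number $M_c(\kappa)$ counts the allowed vertical strips $\kappa/\tau$ of size $p$ that avoid column $2d$.*

**Proof.** The term $[s_\kappa]e_pL_c$ counts all allowed vertical strips of size $p$. If $p=0$ or $\kappa_1<2d$, none of them meets column $2d$, and (T) removes $s_{\mu^*}$.

Suppose that $p\ge1$ and $\kappa_1=2d$. Then $c\ge d$, so every strip is allowed. We have $\mu^*=(2d,1^{p-1})$, and by Pieri's rule and (T) we may replace $s_{\mu^*}$ by $h_{2d}e_{p-1}$. The only horizontal strip of size $2d$ removable from $\kappa$ leaves $\bar\kappa=(\kappa_2,\dots,\kappa_n,0)$. Hence $[s_\kappa]s_{\mu^*}L_c$ counts the vertical strips of size $p-1$ removable from $\bar\kappa$.

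A vertical strip removable from $\kappa$ meets column $2d$ exactly when it contains the last cell of the lowest row of length $2d$. Deleting that row is a bijection from such strips of size $p$ to the strips just counted. Subtraction proves the lemma. ∎

With $c=\infty$, Lemma 1 and (10) give (K8).

For finite $c$, we count the vertical strips $\pi/\nu$ of size $p$ that avoid columns $c-d+1$ and $c+d+1$ and have $\pi_n\ge d-c$. Let $m$ entries of $\nu$ equal $d-c-1$. The condition $\pi_n\ge d-c$ requires $\nu_n\ge d-c-1$ and $m\le p$. Together with $\nu_n\ge c-d$, this is the lower bound on $\nu$ in (K17).

In that range, $\pi_n\ge d-c$ says exactly that each of the last $m$ rows receives a cell. These $m$ cells are the only possible cells in column $d-c$. If $m>0$ then $d-c\ge1$, so this column is not one of the two forbidden columns. Deleting the $m$ cells is therefore a bijection onto the strips counted by $V'(\nu)$. Thus (6) is (K17).

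### 5.2. A shortened row

Put $m_j=\kappa_j-\kappa_{j+1}$, with $\kappa_{n+1}=0$. Recording the number of cells in each row identifies an allowed horizontal strip with an integer vector $a$ satisfying
$$0\le a_j\le m_j\quad(1\le j\le n),\qquad a_1\ge\kappa_1-2c.$$
Call the strip *good* if
$$a_j\le u_j:=2d-\kappa_j-2(a_1+\dots+a_{j-1})\qquad(1\le j\le n),$$
and *bad* otherwise. We have $u_1\ge0$ and $u_{j+1}=(u_j-a_j)+(m_j-a_j)$. Hence $u_j\ge0$ up to and including the first index at which goodness fails. For a good strip, $2d-2|a|=u_{n+1}\ge0$.

**Lemma 2.** *For $\mu=(p)$ with $p\le d$, the number $M_c(\kappa)$ counts the good allowed strips of size $p$.*

**Proof.** By Pieri's rule, $M_c(\kappa)=[s_\kappa](h_p-h_{2d+1-p})L_c$ is the number of allowed strips of size $p$ minus the number of size $2d+1-p$. The latter are all bad, since $2d+1-p>d$.

Given a bad allowed strip $a$, let $j$ be the first index with $a_j>u_j$. Define
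$$a_i'=\begin{cases}a_i,&i<j,\\ m_j+u_j+1-a_j,&i=j,\\ m_i-a_i,&i>j.\end{cases}$$
In position $j$ this reverses the interval $[u_j+1,m_j]$, and in each later position it reverses $[0,m_i]$. So $a'$ is a bad strip with the same first failure, and $a''=a$.

The strip $a'$ is allowed: either $a_1'=a_1$, or $j=1$ and $a'_1>2d-\kappa_1\ge\kappa_1-2c$. Finally,
$$|a|+|a'|=2(a_1+\dots+a_{j-1})+u_j+1+\kappa_j=2d+1.$$
Thus the bad strips of sizes $p$ and $2d+1-p$ cancel. ∎

*Proof of (K10).* The condition defining $H(\kappa)$ says that the $k$-th cell from the right lies in a column at most $2d+1-2k$. The $t$-th cell from the right in row $j$ has $k=a_1+\dots+a_{j-1}+t$ and lies in column $\kappa_j+1-t$. For this cell the condition is $t\le u_j$.

The condition on the whole strip is therefore that $a_j\le u_j$ whenever $a_j>0$. This is goodness, since $a_j>u_j\ge0$ at a first failure. Lemma 2 and (10) give (K10).

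*Proof of (K19).* A horizontal strip of size $p$ satisfying (11) can exist only if $\nu_{n-1}\ge d-c$ and $\nu_n\ge d-c-p$. Together with $\nu_n\ge c-d$, this is the lower bound on $\nu$ in (K19).

Put $\sigma_i=a_{n+1-i}$ for $i<n$, so that $a_1=p-|\sigma|$. The conditions on $a$ translate as follows.

- The bounds $0\le a_j\le m_j$ for $j\ge2$ become $0\le\sigma_i\le\nu_{i-1}-\nu_i$. They say that $\sigma$ is an addable horizontal strip avoiding row $n$ and column $c+d+1$.
- The bounds $\kappa_1-2c\le a_1\le u_1$ become $d-c-\nu_n\le p-|\sigma|\le d-c+\nu_n$. This is the first condition of (K20).
- The bounds $0\le a_1\le m_1$ become $0\le p-|\sigma|\le\nu_{n-1}-\nu_n$. This is the second condition.
- For $j=n+1-i\ge2$ we have $u_j=d-c+\nu_i-2p+2(\sigma_1+\dots+\sigma_i)$. So $a_j\le u_j$ is the third condition.

Hence $M_c(\kappa)=H'(\nu)$, and (6) is (K19). This completes the proofs of Theorems 2 and 3. ∎

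## 6. Proof of Theorem 1

To prove (K1) and (K2), take $n=r$ and put $\Omega=\prod_{i=1}^n\sum_{k\ge0}h_k(z)y_i^k$. Equations (3) and (4) give
$$\Delta_\delta/L^C=\det\big(y_i^{n-j}-y_i^{n+j}\big),\qquad \Delta_\delta/L^D=\tfrac12\det\big(y_i^{n-j}+y_i^{n+j-2}\big).$$
Multiply these determinants, and $\Delta_\delta$ itself, by $\Omega$. Extracting the coefficient of $y^{\nu+\delta}$ row by row gives the determinants defining the universal characters:
$$gl(\nu)=[s_\nu]\,\Omega,\qquad o(\nu)=[s_\nu]\,\Omega/L^C,\qquad sp(\nu)=[s_\nu]\,\Omega/L^D.$$
Consequently
$$gl(\lambda)=\sum_\nu sp(\nu)\,[s_\lambda]s_\nu L^D=\sum_\nu o(\nu)\,[s_\lambda]s_\nu L^C.\tag{12}$$

Let $\lambda=c\ominus\mu$ with $\mu\subseteq(c^n)$. By (T), only $\nu=c\ominus\kappa$ with $\kappa\subseteq(c^n)$ contribute. For any symmetric power series $F$,
$$[s_\lambda]s_\nu F=[s_\kappa]s_\mu F.$$
Indeed, $n!$ times the two sides are the constant terms of $F\Delta_{\nu+\delta}(y)\Delta_{\lambda+\delta}(x)$ and $F\Delta_{\mu+\delta}(y)\Delta_{\kappa+\delta}(x)$, and these two expressions are equal by (1).

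For $\mu=(p)$, the coefficient of $sp(\nu)$ in (12) is therefore $[s_\kappa]h_pL^D$, and (C) gives (K1). For $\mu=(1^p)$, the coefficient of $o(\nu)$ is $[s_\kappa]e_pL^C$, and (R) gives (K2).

The specialized alphabet of $N$ letters is closed under inversion and has product $1$. So (1), in $N$ variables, gives
$$gl_N(c^{r-1},c-p)=gl_N(c^{N-r},p).$$
Applying (K1) to the right side proves (K3).

The case $p=0$ of the same equality reduces (K4) to $r\le n$. The case $r=0$ is trivial. For $1\le r\le n$, the branching rule gives
$$gl_{2n+1}(c^r)=\sum_{p=0}^c gl_{2n}(c^{r-1},c-p),$$
and summing (K1) over $p$ proves (K4). ∎

## References

[B] R. Brauer, Sur la multiplication des caractéristiques des groupes continus et semi-simples, *C. R. Acad. Sci. Paris* 204 (1937), 1784–1786.

[FH] W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.

[G] I. P. Goulden, A linear operator for symmetric functions and tableaux in a strip with given trace, *Discrete Math.* 99 (1992), 69–77.

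[HKKO] J. Huh, J. S. Kim, C. Krattenthaler and S. Okada, Bounded Littlewood identities with fixed number of odd rows or odd columns, arXiv:2510.11054.

[K] C. Krattenthaler, Identities for classical group characters of nearly rectangular shape, *J. Algebra* 209 (1998), 1–64; arXiv:math/9808118.

[L] J. Lepowsky, A generalization of the Bernstein–Gelfand–Gelfand resolution, *J. Algebra* 49 (1977), 496–511.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[O1] S. Okada, Applications of minor summation formulas to rectangular-shaped representations of classical groups, *J. Algebra* 205 (1998), 337–367.

[O2] S. Okada, Minor summation formula and classical group characters of nearly rectangular shape (in Japanese), *RIMS Kôkyûroku* 2216 (2022), 82–96; also a lecture at the 90th Séminaire Lotharingien de Combinatoire, 2023.

[P1] R. A. Proctor, Shifted plane partitions of trapezoidal shape, *Proc. Amer. Math. Soc.* 89 (1983), 553–559.

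[P2] R. A. Proctor, New symmetric plane partition identities from invariant theory work of De Concini and Procesi, *European J. Combin.* 11 (1990), 289–300.

[S1] J. R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, *Adv. Math.* 83 (1990), 96–131.

[S2] J. R. Stembridge, Multiplicity-free products and restrictions of Weyl characters, *Represent. Theory* 7 (2003), 404–439.
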